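# Non-existence of stable patterns in non-convex domains, uniformly in the nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Casten–Holland–Matano theorem says that stable solutions of $-\Delta u=f(u)$ with Neumann conditions in a bounded convex domain are constant, whatever $f$ is. Nordmann gave a criterion for non-convex domains, but it restricts the size of $f'$. We prove an inequality that contains his criterion and removes this restriction for large classes of domains. The conclusion holds for every $f$ in all Möbius images of convex domains. In dimension $n\ge3$ it also holds near spherical shells and in uniformly convex domains with small holes. In every smooth bounded domain we bound the principal eigenvalue of non-constant solutions independently of $f$, with a sharp constant. We also characterize the convex domains at which the theorem survives perturbation uniformly in $f$.

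## 1. Introduction

Throughout, $\Omega\subset\mathbb R^n$, $n\ge2$, is a smooth bounded connected open set with outer normal $\nu$. Its second fundamental form $\mathrm{II}$ is positive for a ball, and $\gamma(x)$ is the smallest principal curvature. A *pattern* is a non-constant solution $u\in C^2(\overline\Omega)$ of
$$-\Delta u=f(u)\ \text{ in }\Omega,\qquad \partial_\nu u=0\ \text{ on }\partial\Omega,$$
where $f\in C^1(\mathbb R)$. Let $\lambda(u)$ be the lowest eigenvalue of
$$Q(\psi)=\int_\Omega|\nabla\psi|^2-f'(u)\psi^2,\qquad \psi\in H^1(\Omega).$$
The solution is *stable* if $\lambda(u)\ge0$. We call $\Omega$ a *CHM domain* if it carries no stable pattern for any $f$.

### Previous results

Convex domains are CHM domains, by Casten–Holland [3] and Matano [10]. Matano used rotational symmetry to treat some non-convex domains, such as rings and solid tori. On the other hand, stable patterns exist in dumbbells [10] and in some arbitrarily small perturbations of convex domains (Kohn–Sternberg [8]).

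For general domains, Nordmann [11] proved that for every pattern
$$\text{the form }\ Q(\psi)+\int_{\partial\Omega}\gamma\psi^2\ \text{ has a negative eigenvalue.}\tag{N1}$$
He deduced his main criterion:
$$(a-1)\lambda(u)<\sup f'-\mu_{a\gamma}\qquad(a\ge1),\tag{N2}$$
where $\mu_{a\gamma}$ is the lowest eigenvalue of $\int_\Omega|\nabla\psi|^2+a\int_{\partial\Omega}\gamma\psi^2$. He also treated perturbations of convex domains, of a size depending on $f$.

If $\Omega$ is not convex, then $\mu_{a\gamma}\le-ca^2$ for large $a$ (see [9]). So (N2) excludes stable patterns only when $\sup f'$ is below a threshold. For large $\sup f'$, it bounds $\lambda(u)$ at best by a multiple of $\sqrt{\sup f'}$.

Other criteria for general domains also restrict $f$. They require $f$ to be convex or concave [3], $f'$ to be small compared with the first positive Neumann eigenvalue [4], or a sign condition on $f$ [2]. Both [11] and the recent paper [2] suggest that non-existence in non-convex domains depends on the size of $f$, while [5] expects that convexity can be relaxed. To my knowledge, all previously known non-convex CHM domains have a continuous symmetry.

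### New results

For a unit vector $e$ and a vector field $X$, write $\operatorname{div}_eX=\operatorname{div}X-e\cdot DX\,e$. This is the trace of $DX$ on $e^\perp$. For Lipschitz $\varphi:\overline\Omega\to\mathbb R$ and $X:\overline\Omega\to\mathbb R^n$, put
$$R_{\varphi,X}(x,e)=\operatorname{div}_eX+2\big[X\cdot\nabla\varphi-(X\cdot e)(\nabla\varphi\cdot e)\big]-|\nabla\varphi|^2-\frac{|X|^2+(n-2)(X\cdot e)^2}{4},$$
$$V(x)=\min_{|e|=1}R_{\varphi,X}(x,e)\ \text{ in }\Omega,\qquad b=\gamma-X\cdot\nu\ \text{ on }\partial\Omega .$$
The following number depends only on the domain:
$$\omega(\Omega)=\sup\{\operatorname{ess\,inf}V:\ (\varphi,X)\text{ such that }b\ge0\}.$$

**Theorem 1.** *Let $u$ be a pattern and $(\varphi,X)$ any Lipschitz pair.*

*(a) The form $Q(\psi)+\int_\Omega V\psi^2+\int_{\partial\Omega}b\psi^2$ has a negative eigenvalue.*

*(b) For $a\ge1$ we have $(a-1)\lambda(u)<\sup f'-\mu$, where $\mu$ is the lowest eigenvalue of $\int_\Omega(|\nabla\psi|^2+aV\psi^2)+a\int_{\partial\Omega}b\psi^2$.*

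*(c) $\lambda(u)\le-\omega(\Omega)$. In particular, $\Omega$ is a CHM domain if $\omega(\Omega)>0$.*

The choice $\varphi=0$, $X=0$ gives (N1) and (N2). Other choices exchange negative boundary curvature for an interior term that does not involve $f$. This leads to the next two theorems.

**Theorem 2.** *(a) Suppose that $\gamma\ge-K$ with $K\ge0$, and that every boundary point is touched by a ball of radius $r$ contained in $\Omega$. Then every pattern, for every $f$, satisfies*
$$\lambda(u)\le(n-1)\Big(\frac Kr+\frac{K^2}4\Big).$$

*(b) In no dimension can the factor $n-1$ in (a) be replaced by a smaller number.*

*(c) If $\gamma\ge k>0$, then $\omega(\Omega)\ge\frac34(n-1)k^2$.*

By a $C^2$-small perturbation of $\Omega$ we mean $\Phi(\Omega)$, where $\Phi$ is a smooth embedding with $\|\Phi-\mathrm{id}\|_{C^2(\overline\Omega)}$ small.

**Theorem 3.** *(a) If $\Omega$ is the image of a convex domain, bounded or not, under a Möbius transformation, then $\Omega$ is a CHM domain. The same holds whenever there are $x_0\in\mathbb R^n$ and $\beta\in\mathbb R$ with*
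$$\gamma\,|x-x_0|^2\ge\beta\,(x-x_0)\cdot\nu\ \text{ on }\partial\Omega,\qquad(\beta-2)^2\le\frac{4(n-2)}{n-1}.\tag{1}$$

*(b) The condition $\omega(\Omega)>0$ is preserved by $C^2$-small perturbations. If $n\ge3$, every spherical shell satisfies it.*

*(c) Let $n\ge3$, $\omega(\Omega)>0$, and let $x_1,\dots,x_m\in\Omega$ be distinct. Then $\omega\big(\Omega\setminus\bigcup_j\overline{B(x_j,\varepsilon_j)}\big)>0$ for all sufficiently small $\varepsilon_j>0$.*

The domains in (a) can be far from convex. Inverting smooth convex domains that exhaust the slab $\{\delta<x_1<1\}$ gives crescents that exhaust the region between two internally tangent spheres. Part (c) and Theorem 2(c) give CHM domains with no symmetry and any number of boundary components.

Finally, we determine when the Casten–Holland–Matano theorem is robust uniformly in $f$. A *flat neck* of a convex domain $\Omega$ is a hyperplane $H$ with unit normal $e$ that meets $\Omega$ and satisfies
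$$e\cdot\nu=0\quad\text{and}\quad\mathrm{II}(e,e)=0\quad\text{at every point of }H\cap\partial\Omega .$$
In the plane, this is a chord orthogonal to the boundary at both ends, with zero boundary curvature at both ends.

**Theorem 4.** *For convex $\Omega$ the following are equivalent.*

1. *$\Omega$ has no flat neck.*
2. *There is $c>0$ such that, in all sufficiently $C^2$-small perturbations of $\Omega$, every pattern, for every $f$, has $\lambda(u)\le-c$.*
3. *All sufficiently $C^\infty$-small perturbations of $\Omega$ are CHM domains.*

For example, a convex domain whose $\gamma$ vanishes at exactly one point has no flat neck, and it is a limit of non-convex domains. We do not claim a characterization of all CHM domains.

**Method.** We start from the identity of Sternberg and Zumbrun [12], used for Neumann problems in [5, 11]. Its level-set curvature term is used to control the boundary term, through an integration by parts along level sets. Cabré [1] combined these two tools to obtain interior regularity estimates. In Theorem 4 we treat $|\nabla u|^2dx$ as a varifold with square-integrable curvature, as Tonegawa [13] did for the Allen–Cahn equation.

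## 2. The basic inequality

Let $u$ be a pattern and $p=\nabla u$. Write $P_e=I-e\otimes e$. Where $p\ne0$, set
$$N=\frac p{|p|},\qquad A^2=|D^2u|^2-\big|\nabla|p|\big|^2=|P_ND^2u|^2=|p|^2|DN|^2 .$$
Where $p=0$, we set $A$ and all integrands involving $N$ equal to zero. Recall that $D^2u=0$ almost everywhere on that set.

**Lemma 5.** *Let $\eta\ge0$ be a Lipschitz function and $Y$ a Lipschitz vector field. Put $Z=D^2u\,p-(\Delta u)p$. Then*
$$Q(\eta|p|)+\int_\Omega\eta^2A^2+\int_{\partial\Omega}\eta^2\,\mathrm{II}(p,p)=\int_\Omega|\nabla\eta|^2|p|^2,\tag{2}$$
$$\int_{\partial\Omega}(Y\cdot\nu)|p|^2=\int_\Omega\big(|p|^2\operatorname{div}_NY+Y\cdot Z\big),\tag{3}$$
$$|Y\cdot Z|\le A\,|p|\,\big(|Y|^2+(n-2)(Y\cdot N)^2\big)^{1/2}.\tag{4}$$

*Proof.* By elliptic regularity $u\in H^3(\Omega)$, and $u_i=\partial_iu$ solves $-\Delta u_i=f'(u)u_i$. Multiplying by $\eta^2u_i$ and summing over $i$ gives
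$$\sum_iQ(\eta u_i)=\int_\Omega|\nabla\eta|^2|p|^2+\int_{\partial\Omega}\eta^2D^2u(p,\nu).$$
Differentiating $p\cdot\nu=0$ in the tangent direction $p$ gives $D^2u(p,\nu)=-\mathrm{II}(p,p)$. Also $\sum_i|\nabla(\eta u_i)|^2=|\nabla(\eta|p|)|^2+\eta^2A^2$ almost everywhere. This proves (2).

Next,
$$\operatorname{div}\big(|p|^2Y-(Y\cdot p)p\big)=|p|^2\operatorname{div}Y-p\cdot DY\,p+Y\cdot Z .$$
Since $p\cdot\nu=0$, the divergence theorem gives (3).

For (4), take an orthonormal basis with $e_n=N$ at the given point. Then
$$Y\cdot Z=|p|\Big(\sum_{i<n}Y_iu_{in}-Y_n\sum_{i<n}u_{ii}\Big),\qquad A^2\ge\sum_{i<n}u_{in}^2+\frac1{n-1}\Big(\sum_{i<n}u_{ii}\Big)^2 .$$
The Cauchy–Schwarz inequality gives (4). ∎

Suppose also that $\eta>0$ almost everywhere and that $Y/\eta$ is bounded. By (4),
$$-\eta^2A^2-Y\cdot Z\le|p|^2\,\frac{|Y|^2+(n-2)(Y\cdot N)^2}{4\eta^2}.$$
Subtract (3) from (2) and use $\mathrm{II}(p,p)\ge\gamma|p|^2$. We obtain
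$$Q(\eta|p|)+\int_\Omega\Big[\operatorname{div}_NY-|\nabla\eta|^2-\frac{|Y|^2+(n-2)(Y\cdot N)^2}{4\eta^2}\Big]|p|^2+\int_{\partial\Omega}(\gamma\eta^2-Y\cdot\nu)|p|^2\le0.\tag{5}$$

**Lemma 6.** *Let $V\in L^\infty(\Omega)$, let $b$ be Lipschitz on $\partial\Omega$, and let $\eta\ge 0$ be Lipschitz and positive almost everywhere. Put $\mathcal F(\psi)=Q(\psi)+\int_\Omega V\psi^2+\int_{\partial\Omega}b\psi^2$. If $\mathcal F(\eta|p|)\le0$, then $\mathcal F$ has a negative eigenvalue.*

*Proof.* Otherwise $\psi=\eta|p|$ is a nonnegative, nonzero minimizer of $\mathcal F$. It solves
$$-\Delta\psi+(V-f'(u))\psi=0,\qquad\partial_\nu\psi=-b\psi .$$
Since $b\psi$ is Lipschitz, $\psi\in W^{2,q}(\Omega)$ for all $q<\infty$. The strong maximum principle and Hopf's lemma give $\psi>0$ on $\overline\Omega$. But $p=0$ at a maximum point of $u$, even if that point lies on the boundary, because $\partial_\nu u=0$. This is a contradiction. ∎

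*Proof of Theorem 1.* Take $\eta=e^\varphi$ and $Y=\eta^2X$ in (5). The bracket equals $\eta^2R_{\varphi,X}(x,N)\ge\eta^2V$, and the boundary coefficient equals $\eta^2b$. Lemma 6 gives (a).

If $\mathcal F$ is the form in (a), then
$$a\mathcal F(\psi)=(a-1)Q(\psi)+\Big[\int_\Omega(|\nabla\psi|^2+aV\psi^2)+a\int_{\partial\Omega}b\psi^2\Big]-\int_\Omega f'(u)\psi^2,$$
which gives (b). If $b\ge0$, then (a) implies $\lambda(u)+\operatorname{ess\,inf}V<0$, which gives (c). ∎

## 3. Explicit choices of the pair

*Proof of Theorem 2(a).* Let $d$ be the distance to $\partial\Omega$. The interior ball condition implies that $d$ is smooth on $\{0\le d<r\}$ and that the principal curvatures satisfy $\kappa_i\le1/r$. On this set, $D^2d\,\nabla d=0$, and the other eigenvalues of $D^2d$ are
$$-\frac{\kappa_i}{1-\kappa_id}\ge-\frac1{r-d}.$$
For $0<r'<r$, take $\varphi=0$ and $X=K(1-d/r')_+\nabla d$. Then $X\cdot\nu=-K\le\gamma$ and $|X|\le K$. On $\{d<r'\}$,
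$$DX=-\frac K{r'}\nabla d\otimes\nabla d+\frac K{r'}(r'-d)D^2d\ \ge\ -\frac K{r'}I .$$
Hence $V\ge-(n-1)(K/r'+K^2/4)$. Apply Theorem 1(c) and let $r'\to r$. ∎

*Proof of Theorem 2(c).* By Blaschke's rolling theorem, $\Omega$ lies in a ball of radius $1/k$, which we centre at $0$. Take $\varphi=0$ and $X=k^2x$. Then $|X|\le k$, so $b\ge0$ and $V\ge(n-1)k^2-(n-1)k^2/4$. ∎

Theorem 2(b) is proved in Section 5.

*Proof of Theorem 3(a).* Assume (1), with $x_0=0$. Take $\eta=|x|$ and $Y=\beta x$ in (5). The boundary coefficient is nonnegative, and the bracket is at least
$$(n-1)\beta-1-\frac{(n-1)\beta^2}4=(n-2)-\frac{n-1}4(\beta-2)^2\ge0.\tag{6}$$
So $Q(\eta|p|)\le0$ for every pattern. Lemma 6, with zero potentials, gives $\lambda(u)<0$.

A Möbius transformation is a similarity, or an inversion composed with a similarity. In the first case $\Omega$ is convex, and Theorem 1(a) applies with $\varphi=0$, $X=0$.

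In the second case we may assume, after a translation, that $\iota(\Omega)$ is convex, where $\iota(x)=x/|x|^2$. The map $\iota$ pulls the Euclidean metric back to $e^{2h}dx^2$ with $h=-2\log|x|$. So the principal curvatures of $\iota(\Omega)$ at $\iota(x)$, for $x\neq 0$, are
$$e^{-h}(\kappa_i+\partial_\nu h)=|x|^2\kappa_i-2\,x\cdot\nu .$$
They are nonnegative, which is (1) with $\beta=2$. ∎

*Proof of Theorem 3(b).* Take a pair with $b\ge0$ and $\operatorname{ess\,inf}V>0$. Subtract from $X$ a small positive multiple of a smooth extension of $\nu$. Then both $b$ and $V$ have positive lower bounds. These strict inequalities persist for the pair $(\varphi\circ\Phi^{-1},X\circ\Phi^{-1})$ on $\Phi(\Omega)$ when $\Phi$ is $C^2$-close to the identity.

On a shell $\{r_1<|x|<r_2\}$, take $\varphi=\log|x|$ and $X=x/|x|^2$. Then $b=0$ on both spheres. The computation (6) with $\beta=1$ gives $V\ge(3n-7)/(4|x|^2)$, which is positive for $n\ge3$. ∎

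*Proof of Theorem 3(c).* Fix a pair $(\varphi_0,X_0)$ on $\Omega$ with $b\ge0$ and $V\ge c>0$. We modify it in disjoint balls around the points $x_j$. It therefore suffices to treat one hole $B(0,\varepsilon)$.

Write $r=|x|$ and $s=e\cdot x/r$. For a radial function $\varphi_1$ and $X_1=\nabla\varphi_1=\beta(r)x/r^2$, direct computation gives
$$r^2R_{\varphi_1,X_1}=(1-s^2)\Big[(n-3)\beta+r\beta'+\frac34\beta^2\Big]+s^2\Big[(n-1)\beta-\frac{n+3}4\beta^2\Big].\tag{7}$$
The expression $R$ is linear in $DX$ and quadratic in $(X,\nabla\varphi)$. So there is $M>0$, depending only on $n$ and $(\varphi_0,X_0)$, such that
$$R_{\varphi_0+\varphi_1,X_0+X_1}\ge c+R_{\varphi_1,X_1}-M|\beta|/r.\tag{8}$$

Fix $\rho>0$ with $\overline{B(0,2\rho)}\subset\Omega$ and $e^{M\rho}\le25/24$. Let $\chi$ be a smooth cutoff equal to $1$ for $r\le\rho$ and to $0$ for $r\ge2\rho$. For $\varepsilon<\rho$ set
$$\beta(r)=\frac{\chi(r)\,e^{Mr}}{\frac56+\frac12\log(r/\varepsilon)}\qquad(r\ge\varepsilon),$$
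and normalize $\varphi_1=0$ for $r\ge2\rho$.

For $\varepsilon\le r\le\rho$ we have $0<\beta\le5/4$ and $r\beta'\ge Mr\beta-\beta^2/2$. So the first bracket in (7) is at least $Mr\beta$. The second is at least
$$\frac{11n-31}{16}\beta\ge\frac\beta8\ge Mr\beta .$$
Hence the right side of (8) is at least $c$ in this region.

For $\rho\le r\le2\rho$, both $\beta$ and $\beta'$ tend to zero uniformly as $\varepsilon\to0$. So the right side of (8) is at least $c/2$ there for small $\varepsilon$.

On the new boundary $\{r=\varepsilon\}$, for small $\varepsilon$,
$$(X_0+X_1)\cdot\nu\le\sup|X_0|-\frac6{5\varepsilon}\le-\frac1\varepsilon=\gamma .$$
Thus the perforated domain has $\omega\ge c/2$. ∎

## 4. Proof of Theorem 4

The implication 2 ⇒ 3 is immediate.

### Proof that 1 implies 2

Suppose that 2 fails. Then there are domains $\Omega_k\to\Omega$ in $C^2$ and patterns $u_k$ in $\Omega_k$, for some nonlinearities $f_k$, with $\lambda(u_k)\ge-1/k$. Multiplying $u_k$ by a constant and changing $f_k$ accordingly leaves $Q$ unchanged. So we may assume $\int_{\Omega_k}|p_k|^2=1$. We will find a flat neck.

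**Step 1: bounds.** Put $\alpha_k=\int_{\Omega_k}A_k^2$ and $S_k=\int_{\partial\Omega_k}|p_k|^2$. Identity (2) with $\eta=1$ gives
$$\alpha_k+\int_{\partial\Omega_k}\mathrm{II}_k(p_k,p_k)\le1/k.\tag{9}$$
Take the origin in $\Omega$, so that $x\cdot\nu_k$ has a uniform positive lower bound for large $k$. Then (3) and (4) with $Y=x$ give $S_k\le C(1+\sqrt{\alpha_k})$.

Since $\Omega$ is convex, $\mathrm{II}_k\ge-o(1)$. So (9) gives $\alpha_k\le o(1)(1+\sqrt{\alpha_k})$. Therefore $\alpha_k\to0$ and $S_k$ is bounded.

**Step 2: limit measures.** Push the measures $|p_k|^2dx$ on $\Omega_k$ and $|p_k|^2d\mathcal H^{n-1}$ on $\partial\Omega_k$ forward to $\mathbb R^n\times S^{n-1}$ by $x\mapsto(x,N_k(x))$. Along a subsequence they converge weakly to a probability measure $m$ on $\overline\Omega\times S^{n-1}$ and to a finite measure $s$, respectively.

By the Neumann condition, $s$ is supported where $x\in\partial\Omega$ and $e\cdot\nu(x)=0$. By (9), $\int\mathrm{II}(e,e)\,ds\le0$. Since $\mathrm{II}\ge0$, the support of $s$ lies in the compact set
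$$T=\{(x,e):\ x\in\partial\Omega,\ e\cdot\nu(x)=0,\ \mathrm{II}_x(e,e)=0\}.$$

Let $Y(x,e)$ be smooth. The field $|p|^2Y(x,N)-(Y(x,N)\cdot p)p$ is a $C^1$ function of $(x,p)$, because it is homogeneous of degree two in $p$. So the proof of (3) applies to it. The dependence on $N$ adds a term bounded by $C|p|^2|DN|=C|p|A$. The total error is $O(\sqrt{\alpha_k})$, and in the limit
$$\int\operatorname{div}_eY\,dm=\int Y\cdot\nu\,ds.\tag{10}$$
Here $\operatorname{div}_e$ differentiates in $x$ only.

**Step 3: choice of a point.** Let $d$ be the signed distance to $\partial\Omega$. Take $h\in C_c^\infty(\mathbb R)$ with $h(0)=0$ and $h'(0)=1$. Apply (10) to $Y=\tau h(d/\tau)\nabla d$, which vanishes on $\partial\Omega$. Letting $\tau\to0$ gives
$$\int_{\partial\Omega\times S^{n-1}}\big(1-(e\cdot\nu)^2\big)\,dm=0 .$$
So there is $(x_0,e_0)\in\operatorname{supp}m$ such that either $x_0\in\Omega$, or $x_0\in\partial\Omega$ and $e_0=\pm\nu(x_0)$.

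**Step 4: for every unit vector $v\perp e_0$, the ray $\{(x_0+\tau v,e_0):\tau\ge0\}$ meets $T$.** Suppose not, and let $L=\operatorname{diam}\Omega+1$. Choose a smooth $\psi\ge0$ that is positive at $(x_0,e_0)$ and supported near that point. Put
$$\psi_\tau(x,e)=\psi(x-\tau P_ev,e).$$
If the support of $\psi$ is small enough, then $\psi_\tau$ vanishes on $T$ for $0\le\tau\le L$, and $\psi_L$ vanishes on $\overline\Omega\times S^{n-1}$.

For $Y=\psi_\tau P_ev$ we have $\operatorname{div}_eY=P_ev\cdot\nabla_x\psi_\tau=-\partial_\tau\psi_\tau$. By (10), $\int\psi_\tau\,dm$ is constant on $[0,L]$. But it is positive at $\tau=0$ and zero at $\tau=L$, a contradiction.

**Step 5: conclusion.** Let $H=x_0+e_0^\perp$. If $x_0\in\partial\Omega$, then $H$ is a supporting hyperplane. Hence $\nu=\pm e_0$ on all of $H\cap\partial\Omega$, which contradicts Step 4.

So $x_0\in\Omega$. By convexity, each ray in $H$ from $x_0$ meets $\partial\Omega$ exactly once. Step 4 now shows that $(x,e_0)\in T$ for all $x\in H\cap\partial\Omega$. Thus $H$ is a flat neck. ∎

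### Proof that 3 implies 1

We use the following theorem of Kohn and Sternberg [8]. Let $D$ be a bounded Lipschitz domain. Let $E\subset D$ be an isolated $L^1$-local minimizer of perimeter, meaning that $\operatorname{Per}(F;D)>\operatorname{Per}(E;D)$ whenever $|F\triangle E|$ is positive and small. Then, for small $\varepsilon$, the functional
$$\int_D\frac\varepsilon2|\nabla v|^2+\frac{(1-v^2)^2}{4\varepsilon}$$
has $L^1$-local minimizers that converge in $L^1$ to $2\chi_E-1$ as $\varepsilon\to0$. If $0<|E|<|D|$, these are stable patterns for $f(v)=(v-v^3)/\varepsilon^2$.

Suppose $\Omega$ has a flat neck. Write $x=(t,y)\in\mathbb R\times\mathbb R^{n-1}$, with the neck at $\{t=0\}$ and $0\in\Omega$. Let $\Sigma=\{y:(0,y)\in\Omega\}$ and $\rho=\sup_\Sigma|y|$. For $0<\sigma<1/(2\rho^2)$, put
$$D=\Phi_\sigma(\Omega),\qquad\Phi_\sigma(t,y)=\big(t,(1+2\sigma t^2)y\big).$$
Since $\Phi_\sigma\to\mathrm{id}$ smoothly as $\sigma\to0$, it suffices to show that $E=D\cap\{t>0\}$ is an isolated local minimizer. Note that $\operatorname{Per}(E;D)=|\Sigma|$.

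**A tube inside $D$.** Let $j$ be the Minkowski gauge of $\Omega$. The flat neck condition gives $j(t,z)=1+O(|t|^3)$, uniformly for $z\in\partial\Sigma$. Put $q(t)=1+\sigma t^2$ and $\theta=q/(1+2\sigma t^2)=1-\sigma t^2+O(t^4)$. Then
$$j(t,\theta z)=\theta\,j(t/\theta,z)<1\quad\text{for small }t\ne0 .$$
By convexity of $\Omega$, there is $\delta>0$ such that
$$U=\{(t,y):|t|<2\delta,\ y\in q(t)\Sigma\}\subset D .$$

**A calibration.** On $U$ let $\xi=q^{1-n}\,(1,\ q'y/q)$. This field is divergence free and tangent to the lateral boundary of $U$. Moreover,
$$|\xi|^2\le q^{-2}(1+4\sigma^2\rho^2t^2)<1\quad\text{for }t\ne0 .$$
Take $\zeta\in C_c^\infty(-2\delta,2\delta)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-\delta,\delta]$. Put $U^\pm=U\cap\{\pm t>\delta\}$. For $F\subset D$ of finite perimeter, set
$$I(F)=\int_D\big(1-\chi_U\zeta|\xi|\big)\,d|D\chi_F| .$$
Integration by parts in $U$ gives
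$$\operatorname{Per}(F;D)\ge I(F)+\int_U\zeta\xi\cdot dD\chi_F=I(F)-\int_{F\cap U}\zeta'q^{1-n}.$$
Since $-\int_{E\cap U}\zeta'q^{1-n}=|\Sigma|$, it follows that
$$\operatorname{Per}(F;D)\ge|\Sigma|+I(F)-C\sum_\pm|(F\triangle E)\cap U^\pm| .$$

The weight in $I$ has a positive lower bound on $U^\pm$, and $\chi_E$ is constant on each of these sets. When $|F\triangle E|$ is small, the relative isoperimetric inequality therefore gives
$$|(F\triangle E)\cap U^\pm|\le C\,|F\triangle E|^{1/n}\,I(F).$$
Hence $\operatorname{Per}(F;D)\ge|\Sigma|+\frac12I(F)$ for small $|F\triangle E|$.

Finally, if $I(F)=0$, then $D\chi_F$ is concentrated on $\{t=0\}$. So $\chi_F$ is constant on each of the connected sets $D\cap\{\pm t>0\}$, and $F=E$ up to a null set. Thus $E$ is an isolated local minimizer, and 3 fails. ∎

## 5. Sharpness: proof of Theorem 2(b)

We construct a one-dimensional pattern by prescribing its profile, in the spirit of Yanagida [14]. We then transfer it to a thin domain, as in [6]. For the local minimization argument compare [8], and for the elliptic regularity used see [7].

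Fix $0<\theta<1/2$. Choose a smooth even function $g$, nondecreasing on $[0,\infty)$, with $g''\le1$, $g=t^2/2$ for $|t|\le1/2$, and $g$ constant for $|t|\ge3/4$. Put
$$q=1+\sigma g,\qquad c=(n-1)q'/q,\qquad\ell=(1-2\theta)(n-1)\sigma,\qquad\delta=\theta(n-1)\sigma .$$
Fix $\sigma>0$ so small that $c'\ge\ell+\delta$ on $[-1/2,1/2]$.

**Step 1: a one-dimensional pattern.** For large $k$, choose a smooth function $w$ on $[-1,1]$ such that $w'$ is even, positive on $(-1,1)$, and equal to $\sinh(k(1-|t|))$ for $|t|\ge1/8$. Define $f$ on the range of $w$ by
$$f(w)=-w''-cw' .$$
Near the ends of this range, $f$ is affine with slope $-k^2$. We extend it affinely. Then $f$ is smooth, $f'$ is bounded, and $w'(\pm1)=0$.

Let $\mathcal L=-\partial_t^2-c\,\partial_t-f'(w)$. Differentiating the equation gives $\mathcal Lw'=c'w'$. In this step, constants $C$ are independent of $k$. Since $c=0$ for $|t|\ge3/4$,
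$$-f'(w)=k^2+c\,\frac{w''}{w'}+c'\ge k^2-Ck\ge\frac{k^2}2\qquad(|t|\ge1/8).$$

Fix a smooth even $h\ge0$ with $h=0$ for $|t|\le1/8$ and $h=|t|$ for $|t|\ge1/4$. Put $\tau=\sinh(k/2)$ and $\psi=w'+\tau h$, which is positive on $[-1,1]$. Then
$$(\mathcal L-\ell)\psi=(c'-\ell)w'+\tau\big[-h''-ch'+(-f'(w)-\ell)h\big].$$
For large $k$ this is nonnegative:

- For $|t|\le1/8$ it is at least $\delta w'$.
- For $1/8\le|t|\le1/4$ it is at least $\delta\sinh(3k/4)-C\tau$.
- For $|t|\ge1/4$ it is at least $\tau(k^2/8-C)$. Here we use $c'\ge\ell$ for $|t|\le1/2$ and $w'\le\tau$ for $|t|\ge1/2$.

Also $\pm\psi'(\pm1)=\tau-k>0$ for large $k$. Fix such a $k$. Multiply $\mathcal L\psi\ge\ell\psi$ by $q^{n-1}v^2/\psi$, integrate by parts, and use $\psi'(v^2/\psi)'\le v'^2$. This gives
$$\int_{-1}^1\big(v'^2-f'(w)v^2\big)q^{n-1}\ge\ell\int_{-1}^1v^2q^{n-1}\qquad\text{for all }v\in H^1(-1,1).\tag{11}$$

**Step 2: the domains.** Since $q(1)>1$, a half-infinite cylinder of radius $q(1)$ can be closed by a smooth convex cap so that the interior ball condition holds with radius $1$. Let $\Omega_\varepsilon$ be the tube $\{|t|\le1,\ |y|<\varepsilon q(t)\}$, closed at both ends by this cap scaled by $\varepsilon$. Then $\gamma\ge-\varepsilon\sigma$.

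For small $\varepsilon$, the interior ball condition holds with radius $\varepsilon$. This is clear at boundary points with $|t|\ge7/8$. At a boundary point with $|t_0|<7/8$, put $t_1=t_0+\varepsilon^2q(t_0)q'(t_0)$. The function $t\mapsto(t-t_1)^2+\varepsilon^2q(t)^2$ is convex and has a critical point at $t_0$. So the ball centred at $(t_1,0)$ that passes through the boundary point lies in the tube. Its radius is between $\varepsilon$ and $C\varepsilon$.

We may therefore take $K=\varepsilon\sigma$ and $r=\varepsilon$, and then
$$K/r+K^2/4\to\sigma\quad\text{as }\varepsilon\to0.\tag{12}$$

**Step 3: compactness.** Substitute $y=\varepsilon z$. Then $\Omega_\varepsilon$ becomes a domain $G_\varepsilon\supset G=\{|t|<1,\ |z|<q(t)\}$, and $|\nabla v|^2$ becomes $|\nabla_\varepsilon v|^2=v_t^2+\varepsilon^{-2}|\nabla_zv|^2$.

The set $G_\varepsilon\setminus G$ consists of segments of length $O(\varepsilon)$ parallel to the $t$-axis. Each prolongs a segment of length $1/4$ in $G$. The one-dimensional Sobolev inequality gives
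$$\|v\|_{L^2(G_\varepsilon\setminus G)}^2\le C\varepsilon\|v\|_{H^1(G_\varepsilon)}^2 .$$
Consequently, suppose that $\int_{G_\varepsilon}(v_\varepsilon^2+|\nabla_\varepsilon v_\varepsilon|^2)$ is bounded as $\varepsilon\to0$. Then a subsequence converges weakly in $H^1(G)$ and strongly in $L^2(G)$ to a function of $t$ alone, and its $L^2$ mass outside $G$ tends to zero.

**Step 4: patterns in $\Omega_\varepsilon$.** Extend $w$ by constants for $|t|>1$, and let $F'=f$. For $0<\rho\le1$, let $u_\varepsilon$ minimize
$$J_\varepsilon(v)=\int_{G_\varepsilon}\tfrac12|\nabla_\varepsilon v|^2-F(v)\quad\text{subject to}\quad\|v-w\|_{L^2(G_\varepsilon)}\le\rho .$$
Since $|F(v)|\le C(1+v^2)$, minimizers exist. Comparison with $w$ gives the bound required in Step 3, uniformly in $\rho$.

Put $J_0(v)=\int_G\frac12v_t^2-F(v)$. Any limit $v(t)$ of $u_\varepsilon$ satisfies
$$J_0(v)\le J_0(w),\qquad\|v-w\|_{L^2(G)}\le\rho,\qquad\|v-w\|_{H^1(G)}\le C .$$
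One-dimensional interpolation gives $\|v-w\|_\infty\le C\sqrt\rho$. Since $w$ is a critical point of $J_0$ among functions of $t$, Taylor's formula and (11) give
$$J_0(v)-J_0(w)\ge\frac\ell4\|v-w\|_{L^2(G)}^2$$
once $\rho$ is fixed small enough. Hence $v=w$.

So for small $\varepsilon$ the constraint is inactive and $u_\varepsilon$ is not constant. By elliptic regularity, $u_\varepsilon$ is a pattern in $\Omega_\varepsilon$.

**Step 5: the eigenvalue.** We have $|\lambda(u_\varepsilon)|\le\sup|f'|$. So Step 3 applies to the principal eigenfunctions, normalized in $L^2(G_\varepsilon)$. Their limits have unit norm in $L^2(G)$ and depend only on $t$. Also $f'(u_\varepsilon)\to f'(w)$ boundedly in measure on $G$. Lower semicontinuity and (11) give $\liminf_{\varepsilon\to0}\lambda(u_\varepsilon)\ge\ell$. With (12),
$$\liminf_{\varepsilon\to0}\frac{\lambda(u_\varepsilon)}{K/r+K^2/4}\ge(1-2\theta)(n-1).$$
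Since $\theta$ is arbitrarily small, the factor $n-1$ is optimal. ∎
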